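\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{\vspace{-0.8cm}Rainbow Even Cycles of Prescribed Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}

\newcommand{\BFP}{\mathbf{P}}
\newcommand{\BBE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\exr}{\mathrm{ex}^{\ast}}

\begin{document}
\maketitle

\begin{abstract}
Let $\exr(n,C_{2k})$ be the largest number of edges in a properly edge-colored $n$-vertex graph in which every cycle of length $2k$ repeats a color. We prove that, for an absolute constant $C$ and all $0<\eps\le\frac12$,
\[ \exr(n,C_{2k}) \le C\left(k+\eps^{-1}\ln \eps^{-1}\right)n^{1+\eps} \quad\textrm{whenever}\quad k\ge C\eps^{-1}\ln(2+\eps\ln n). \]
In particular, average degree $d\ge C'\ln n\ln\ln n$ forces rainbow cycles of all even lengths between $C'\ln n$ and $d/C'$. Up to the constant, this is the smallest degree known to force any rainbow cycle. The previous bound for a prescribed length of order $\ln n$ required degree of order $\ln^3 n$. It also follows that $\exr(n,C_{2k})=\Theta(kn)$ for $\ln n\ln\ln n\le k\le n/2$.
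\end{abstract}

\section{Introduction}

A subgraph of an edge-colored graph is called \emph{rainbow} if no color appears on it twice. The rainbow Tur\'an number $\exr(n,H)$, defined by Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV}, is the largest size of an $n$-vertex graph that has a proper edge-coloring without a rainbow copy of $H$. This paper gives bounds on $\exr(n,C_{2k})$ that are uniform in $n$ and $k$.

\subsection{Background}

The model for our results is the theorem of Bondy and Simonovits \cite{BS} that an $n$-vertex graph with no $C_{2k}$ has $O(kn^{1+1/k})$ edges. Its implied constant is absolute, so it remains useful when $k$ grows with $n$. For example, it shows that a graph of average degree $d$ has cycles of all even lengths from about $\ln n$ up to a constant multiple of $d$.

In the rainbow setting, sparse graphs behave differently. If the edges of the hypercube are colored by their directions, then every cycle repeats a color. Hence the maximum number $f(n)$ of edges in a properly edge-colored $n$-vertex graph with no rainbow cycle is $\Omega(n\ln n)$ \cite{KMSV}. Graphs of roughly logarithmic degree are also the ones that arise in the applications to dissociated sets in groups \cite{ABSZZ} and to locally correctable codes \cite{AG}.

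\subsection{Known Results}

For fixed $k$, it was shown in \cite{KMSV} that $\exr(n,C_{2k})=\Omega(n^{1+1/k})$. Das, Lee and Sudakov \cite{DLS} proved that $C(\eps)n^{1+\eps}$ edges force a rainbow even cycle of length at most $2\left\lceil\frac{\ln 4-\ln\eps}{\ln(1+\eps)}\right\rceil$. Janzer \cite{Jan} then obtained the optimal exponent, showing that $\exr(n,C_{2k})=O_k(n^{1+1/k})$. What remains is the dependence on $k$, or equivalently on $\eps$, and this decides how sparse a graph such theorems can handle. The best bound we know of is
\begin{equation}\label{eq:KLLT}
\exr(n,C_{2k})\le 10^5k^3n^{1+1/k},
\end{equation}
due to Kim, Lee, Liu and Tran \cite{KLLT}; see also \cite[Section 8.4]{FY}.\footnote{The abstract of the arXiv version of \cite{KLLT} has $k^2$, but the theorem proved there has $k^3$. The authors observe that $k^2$ suffices for nearly regular graphs.}

Much less is needed if the length of the cycle is left free. After the bounds of \cite{DLS}, \cite{Jan} and Tomon \cite{Tom}, it was proved in \cite{KLLT} and by Janzer and Sudakov \cite{JS} that $f(n)=O(n\ln^2n)$. The last two proofs give a cycle of length $O(\ln n)$. Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} obtained the current record $f(n)=O(n\ln n\ln\ln n)$, and Lin \cite{Lin} recently found a short proof of it. Their theorem does not specify the length of the cycle. Building on \cite{ABSZZ}, Kuang and Wang \cite{KW} showed that average degree $Ct^2\ln n(\ln\ln n)^6$ forces a rainbow subdivision of $K_t$ whose paths have length $O(\ln n\ln\ln n)$.

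\subsection{Our Results}

Our main theorem finds a rainbow cycle of a prescribed length, with a constant that is nearly linear in $1/\eps$. The parameters $\eps$ and $k$ may depend on $n$.

\begin{THM}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $0<\eps\le\frac12$, and let $k\ge C\eps^{-1}\ln(2+\eps\ln n)$ be an integer. Then every properly edge-colored graph with $n$ vertices and at least
\[ C\left(k+\eps^{-1}\ln\eps^{-1}\right)n^{1+\eps} \]
edges contains a rainbow cycle of length exactly $2k$.
\end{THM}

Taking $\eps=1/\ln n$ strengthens the theorem of \cite{ABSZZ} from one cycle to an interval of cycle lengths.

\begin{COR}\label{cor:interval}
There is an absolute constant $C'$ such that, for $n\ge8$, every properly edge-colored $n$-vertex graph of average degree $d\ge C'\ln n\ln\ln n$ has a rainbow cycle of each even length between $C'\ln n$ and $d/C'$. Moreover, if $2k\ge C'\ln n$, then
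\[ \exr(n,C_{2k})=O\big(n(k+\ln n\ln\ln n)\big). \]
\end{COR}

The hypercube and $K_{k-1,n-k+1}$ show that $\exr(n,C_{2k})=\Omega(n(k+\ln n))$ for $2\le k\le n/2$. Thus for large $n$ we obtain
\[ \exr(n,C_{2k})=\Theta(kn)\qquad\textrm{for }\ \ln n\ln\ln n\le k\le n/2, \]
and for smaller $k$ the corollary is within a factor $O(\ln\ln n)$ of the truth. Throughout the range of the corollary, \eqref{eq:KLLT} gives only $O(k^3n)$.

For short cycles we save a factor of $k$ in \eqref{eq:KLLT}. This needs only a small change to the counting arguments of \cite{JS,KLLT}.

\begin{THM}\label{thm:short}
For all $n$ and all $k\ge2$, we have $\exr(n,C_{2k})<6k^2n^{1+1/k}$.
\end{THM}

Together, the two theorems give a statement of the same form as that of Das, Lee and Sudakov, with a shorter cycle and a nearly linear constant.

\begin{COR}\label{cor:uniform}
There is an absolute constant $C''$ such that, for all $n$ and $0<\eps\le\frac12$, every properly edge-colored $n$-vertex graph with at least $C''\eps^{-1}\ln(1/\eps)\,n^{1+\eps}$ edges has a rainbow even cycle of length at most $C''\eps^{-1}\ln\ln(8/\eps)$.
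\end{COR}

Here the factor $\eps^{-1}\ln(1/\eps)$ cannot be replaced by $o(\eps^{-1})$, as the hypercube shows for $\eps=1/\ln n$. Finally, for fixed $t$, our method improves both the degree and the path length in the theorem of Kuang and Wang.

\begin{THM}\label{thm:sub}
For every $t\ge3$ there is a constant $C(t)$ such that, for $n\ge8$, every properly edge-colored $n$-vertex graph of average degree at least $C(t)\ln n\ln\ln n$ contains a rainbow subdivision of $K_t$ whose paths have length at most $C(t)\ln n$.
\end{THM}

\subsection{Outline and Notation}

In Section 2 we construct a weighted expander inside any graph, and prove some facts about rainbow distances. Section 3 deduces Theorem \ref{thm:main} from a key proposition, which is proved in Section 4. The remaining results are proved in Section 5, and Section 6 discusses what is left open.

As in \cite{DLS,Tom,ABSZZ}, we split the colors at random and grow rainbow paths from a root. The idea of charging an unusable edge to the removal or the addition of its color comes from \cite{ABSZZ}. Its implementation through the Margulis--Russo formula, including the case where an edge needs several random elements, is due to Lin \cite{Lin}. We add two ingredients. The first is an expander that satisfies an inequality for functions rather than sets (Lemma \ref{lem:expander}). The second is the use of this inequality on exponentials of the rainbow distance, which is modeled on Herbst's argument in the Hamilton--Jacobi form of Bobkov, Gentil and Ledoux \cite{BGL}.

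All edge-colorings are proper. Sums over $(u,v)$ run over ordered pairs of adjacent vertices. We write $y_+=\max\{y,0\}$, and abbreviate $A\cup\{a\}$ and $A\setminus\{a\}$ to $A+a$ and $A-a$. For a finite set $\Omega$, the random subset $\Omega_p$ contains each element independently with probability $p$. We always put $q=1/(1+\eps)$. Given a probability distribution $\rho$ and a function $g\ge0$, we write $\|g\|_s=(\sum_v\rho(v)g(v)^s)^{1/s}$, also when $s<1$. Constants are not optimized.

\section{Preliminary Lemmas}

An \emph{$(\eps,D)$-expander} is a graph $H$ on a vertex set $V$, together with a positive probability distribution $\rho$ on $V$ and weights $w(u,v)\ge0$ on the ordered pairs of adjacent vertices, such that:
\begin{enumerate}
\item[(W1)] $\sum_v w(u,v)=\rho(u)$ for every vertex $u$;
\item[(W2)] $w(u,v)+w(v,u)\le D^{-1}\min\{\rho(u),\rho(v)\}^{1+\eps}$ for every edge $uv$;
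\item[(W3)] for every $g:V\to[0,\infty)$ and $\lambda>0$,
\[ \sum_{(u,v)}w(u,v)\min\{g(u),e^{\lambda}g(v)\}\le\cosh^2(\lambda/2)\,\|g\|_q. \]
\end{enumerate}
We call $w(u,v)+w(v,u)$ the \emph{weight} of the edge $uv$. By (W1) the edge weights sum to $1$. By (W2) the edges at any vertex $z$ have total weight at most $1/D$, and so $\rho(z)\le1/D$.

For indicator functions and $\lambda\to0$, (W3) says that a set $S$ spans weight at most $\rho(S)^{1+\eps}$. This is the expansion used in \cite{DLS} and in Tomon's $\alpha$-maximal graphs \cite{Tom}. The functional version is in the spirit of Beckner's inequalities \cite{Bec}. Its important feature is that the loss $\cosh^2(\lambda/2)$ is only $1+O(\lambda^2)$ for small $\lambda$.

\begin{LEMMA}\label{lem:expander}
For every $\eps>0$, every $n$-vertex graph $G$ of average degree $d>0$ has a subgraph that is an $(\eps,D)$-expander for some $D\ge\frac14dn^{-\eps}$.
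\end{LEMMA}

\begin{proof}
Let $M(s,t)=st/(s+t)$, with $M(0,0)=0$. This function is continuous, nondecreasing in each variable and homogeneous of degree one on $[0,\infty)^2$. Choose $\pi:V(G)\to[0,\infty)$ to maximize $\sum_{uv\in E(G)}M(\pi_u,\pi_v)$ subject to $\sum_v\pi_v^q=1$, and let $D$ be the maximum. The constant function $n^{-1-\eps}$ shows that $D\ge\frac14dn^{-\eps}$.

Let $H$ be the subgraph induced by the support $V$ of $\pi$, and put
\[ \rho(v)=\pi_v^q,\qquad w(u,v)=\frac{\pi_u\pi_v^2}{D(\pi_u+\pi_v)^2}. \]
Then $w(u,v)+w(v,u)=M(\pi_u,\pi_v)/D\le\min\{\pi_u,\pi_v\}/D$, which is (W2). By maximality and homogeneity, every $g:V\to[0,\infty)$ satisfies
\begin{equation}\label{eq:max}
\sum_{uv\in E(H)}M\big(\pi_ug(u),\pi_vg(v)\big)\le D\|g\|_q,
\end{equation}
with equality at $g\equiv1$. The two sides therefore have the same partial derivative with respect to $g(u)$ at $g\equiv1$, and this is (W1).

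For (W3), fix an edge $uv$, and let $a=\pi_v/(\pi_u+\pi_v)$ and $b=1-a$. If $s,t>0$ and $e^{-\lambda}\le s/t\le e^{\lambda}$, then we have the two-point Kantorovich inequality
\[ (as+bt)(bs+at)=st+ab(s-t)^2\le\tfrac14(s+t)^2\le\cosh^2(\lambda/2)\,st. \]
Since $M(\pi_us,\pi_vt)=M(\pi_u,\pi_v)\,st/(bs+at)$, it follows that
\[ w(u,v)s+w(v,u)t=\frac{M(\pi_u,\pi_v)}{D}(as+bt)\le\frac{\cosh^2(\lambda/2)}{D}M(\pi_us,\pi_vt). \]
This also holds when $s=t=0$, so we may take $s=\min\{g(u),e^\lambda g(v)\}$ and $t=\min\{g(v),e^\lambda g(u)\}$. On the right we then increase $s$ and $t$ to $g(u)$ and $g(v)$. Summing over the edges and applying \eqref{eq:max} gives (W3).
\end{proof}

We need two standard facts about random subsets. The first is the Margulis--Russo formula.

\begin{LEMMA}\label{lem:russo}
Let $F$ be a real function on the subsets of a finite set $\Omega$, and let $0<p<1$.
\begin{enumerate}
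\item[(a)] $\frac{d}{dp}\BBE F(\Omega_p)=\sum_{a\in\Omega}\BBE\left[F(\Omega_p+a)-F(\Omega_p-a)\right]$.
\item[(b)] If $F\ge0$, then $\BBE F(\Omega_p+a)\le p^{-1}\BBE F(\Omega_p)$ for every $a\in\Omega$.
\end{enumerate}
\end{LEMMA}

\begin{proof}
If each element has its own probability, the expectation is affine in each of these probabilities, and (a) is the chain rule. For (b), note that $\Omega_p+a$ is distributed as $\Omega_p$ conditioned on containing $a$.
\end{proof}

Now let $H$ be edge-colored, let $\Omega$ be the disjoint union of its color set and its vertex set, and fix a root $x\in V$. For $A\subset\Omega$, an \emph{$A$-path} is a rainbow path starting at $x$ whose colors and internal vertices all lie in $A$. Let $\varphi_A(v)$ be the length of a shortest $A$-path ending at $v$, or $\infty$ if there is none. Thus $\varphi_A(x)=0$, and $\varphi_A$ can only decrease as $A$ grows. For every edge $uv$ of color $c$ and every $A$, we have
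\begin{equation}\label{eq:extend}
\varphi_{A+c+u}(v)\le\varphi_{A-c}(u)+1.
\end{equation}
Indeed, an $(A-c)$-path to $u$ either passes through $v$, and can be stopped there, or can be extended by the edge $uv$.

Ordinary distance changes by at most one along an edge. The next lemma shows that the same is true of rainbow distance along most edges. Given a positive integer $k$, put $\psi_A=\min\{\varphi_A,k\}$, and call an edge $uv$ \emph{$A$-steep} if $|\psi_A(u)-\psi_A(v)|\ge2$.

\begin{LEMMA}\label{lem:steep}
Let $H$ be an edge-colored $(\eps,D)$-expander with a root $x$, and let $0<\eta<\frac12$. For some $p\in[\eta,2\eta]$, the expected total weight of the $\Omega_p$-steep edges is at most $k/(\eta^2D)$.
\end{LEMMA}

\begin{proof}
The function $F(A)=\sum_v\rho(v)\psi_A(v)$ takes values in $[0,k]$. By the mean value theorem and Lemma \ref{lem:russo}(a), there is $p\in[\eta,2\eta]$ such that $A=\Omega_p$ satisfies
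\[ \sum_{a\in\Omega}\BBE[F(A-a)-F(A+a)]\le k/\eta. \]
For a pair $(u,v)$ whose edge has color $c$, consider the sum
\[ [\psi_{A-c}(u)-\psi_A(u)]+[\psi_A(v)-\psi_{A+c}(v)]+[\psi_{A+c}(v)-\psi_{A+c+u}(v)]. \]
Each bracket is nonnegative, and by \eqref{eq:extend} the sum is at least $1$ if $\psi_A(v)\ge\psi_A(u)+2$.

Multiply by $\min\{\rho(u),\rho(v)\}$ and sum over all pairs. Each color class is a matching, so the first two brackets contribute at most $\sum_c[F(A-c)-F(A+c)]$. By Lemma \ref{lem:russo}(b), applied to each pair separately, the third contributes at most $p^{-1}\sum_u\BBE[F(A)-F(A+u)]$ in expectation. The expected total is therefore at most $k/\eta^2$, and (W2) completes the proof.
\end{proof}

\section{Proof of the Main Theorem}

We will pass to a bipartite expander, and divide its colors and vertices at random into three parts. Two of the parts supply short rainbow paths from the root to most vertices. In the third we find a dense subgraph on whose sides both rainbow distances are constant. It plays the role of the dense pair of consecutive levels in the proof of Bondy and Simonovits \cite{BS}, and a path inside it closes a cycle of the required length. The short paths come from the following proposition.

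\begin{PROP}\label{prop:key}
Let $0<\eps,\eta\le\frac12$ and $K=10^6\eta^{-4}$. Let $H$ be an edge-colored $(\eps,D)$-expander with $D\ge K\eps^{-1}\ln\eps^{-1}$, and let $x$ be a root such that at most $1/\eta$ vertices $v$ have $\rho(v)>\rho(x)$. Put
\[ L=K\eps^{-1}\ln\left(2+\eps\ln\frac1{\rho(x)}\right). \]
Then $A=\Omega_\eta$ satisfies $\BBE\,\rho(\{v:\varphi_A(v)>L\})\le\eta$.
\end{PROP}

We postpone its proof to Section 4.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $\eta=\frac1{100}$, $K=10^6\eta^{-4}$ and $C=4K$. Take a spanning bipartite subgraph with at least half of the edges, and apply Lemma \ref{lem:expander}. We obtain a bipartite $(\eps,D)$-expander $H$ with
\[ D\ge K\left(k+\eps^{-1}\ln\eps^{-1}\right). \]
Let the root $x$ maximize $\rho$. Then $\rho(x)\ge1/n$, so Proposition \ref{prop:key} applies with $L\le k/4\le k-2$. Let $p\in[\eta,2\eta]$ be given by Lemma \ref{lem:steep}, and note that $k/(\eta^2D)\le\eta$.

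Partition $\Omega=A\sqcup B\sqcup R$ by placing the elements independently in the three parts with probabilities $p$, $p$ and $1-2p$. Independently of this, choose a pair $(u,v)$ with probability $w(u,v)$, so that $u$ has distribution $\rho$. Consider the following conditions:
\begin{enumerate}
\item[(i)] $u,v\ne x$, and $u$, $v$ and the color of $uv$ all lie in $R$;
\item[(ii)] $\varphi_A(u)\le k-2$ and $\varphi_B(u)\le k-2$;
\item[(iii)] the edge $uv$ is neither $A$-steep nor $B$-steep.
\end{enumerate}
Condition (i) fails with probability at most $1/D+12\eta$. Both $A$ and $B$ are distributed as $\Omega_p$, and $p\ge\eta$. Hence (ii) fails with probability at most $2\eta$ by Proposition \ref{prop:key}, and so does (iii) by Lemma \ref{lem:steep}. We may therefore fix a partition for which the pair satisfies all three conditions with probability at least $\frac12$.

Let $E'$ be the set of edges underlying such pairs. By (ii) and (iii), both $\varphi_A$ and $\varphi_B$ are at most $k-1$ at both ends of an edge of $E'$. As $H$ is bipartite, each of them changes by exactly one along this edge.

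\medskip

We next remove the weights. For $t>0$, let $V_t=\{v:\rho(v)>t\}$, and let $E'_t$ consist of the edges of $E'$ inside $V_t$. By (W2),
\[ \int_0^\infty|E'_t|\,dt=\sum_{uv\in E'}\min\{\rho(u),\rho(v)\}\ge\frac D2=\frac D2\int_0^\infty|V_t|\,dt. \]
So for some $t$ we have $|E'_t|\ge\frac D2|V_t|>0$.

Let $X$ be the side of $H$ that contains $x$. The \emph{type} of an edge $uv\in E'_t$ with $u\in X$ is the quadruple $(\varphi_A(u),\varphi_B(u),\varphi_A(v),\varphi_B(v))$. Each vertex meets edges of at most four types. Thus the edges of some type form a nonempty graph with at least $D/8$ times as many edges as vertices. This graph has a subgraph $F$ of minimum degree at least $D/8\ge4k$. By construction, there are even numbers $2\le a,b\le k-1$ such that $\varphi_A=a$ and $\varphi_B=b$ on $V(F)\cap X$.

\medskip

A rainbow path in $F$ with $i<2k$ edges can always be extended, since at most $2i$ edges at its end would repeat a vertex or a color. Starting from some $u\in V(F)\cap X$, build a rainbow path in $F$ of length $2k-a-b$. This length is even and positive, so the path ends at another vertex $u'\in X$.

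Add an $A$-path of length $a$ to $u$, and a $B$-path of length $b$ to $u'$. Their internal vertices lie in $A$ and $B$ respectively, while $V(F)\subset R\setminus\{x\}$. The three paths therefore form a cycle of length $2k$. Each path is rainbow and their colors come from different parts, so the cycle is rainbow.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}

Let $U=\{v:\rho(v)\le\rho(x)\}$ and $m=|V\setminus U|$, so that $m\le1/\eta\le D/2$. Put $\sigma=\eps\ln(1/\rho(x))$ and $\Delta=De^\sigma$. By (W2),
\begin{equation}\label{eq:cap}
\Delta w(u,v)\le\min\{\rho(u),\rho(v)\}\qquad\textrm{whenever }u\in U.
\end{equation}
For $\lambda>0$, with the convention $e^{-\infty}=0$, define
\[ Z_A(\lambda)=\sum_{v\in U}\rho(v)e^{-\lambda\varphi_A(v)},\qquad r(p,\lambda)=-\frac1\lambda\,\BBE\ln Z_{\Omega_p}(\lambda). \]
Since $\rho(x)\le Z_A(\lambda)\le1$, we have $0\le r(p,\lambda)\le\sigma/(\eps\lambda)$. For fixed $\lambda$, the function $r(p,\lambda)$ is a polynomial in $p$, and is nonincreasing on $[0,1]$.

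One may think of $r$ as a smoothed radius. It is trivially small for large $\lambda$, and a bound on it for $\lambda$ near $1/L$ will prove the proposition. We show that $\lambda$ can be lowered to $q\lambda$ at a cost of about $\min\{1,\lambda\}$ in $r$, provided $p$ is raised slightly. Once $\lambda<1$ these costs form a geometric series, and this is what keeps the paths short.

\subsection{A Differential Inequality}

\begin{LEMMA}\label{lem:step}
Let $\kappa=\eta^2D(1+\sigma)/240$. For $\eta/2\le p\le\eta$ and $0<\lambda\le(1+\sigma)/2$,
\[ r(p,q\lambda)-r(p,\lambda)\le\min\{1,\lambda\}+\frac{17}{\eta D\lambda}-\frac1\kappa\,\frac{\partial r}{\partial p}(p,\lambda). \]
\end{LEMMA}

\begin{proof}
Let $g_A(v)=e^{-\lambda\varphi_A(v)}$ for $v\in U$, and $g_A(v)=0$ otherwise. Write $Z_A=Z_A(\lambda)=\|g_A\|_1$, and take all expectations over $A=\Omega_p$. We will bound from both sides the quantity
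\[ S_A=\frac1{Z_A}\sum_{(u,v):\,u,v\in U}w(u,v)\left(g_A(u)-e^\lambda g_A(v)\right)_+ . \]

\medskip\noindent\emph{The lower bound.}
Let
\[ X_A=\ln\frac{\|g_A\|_1}{\|g_A\|_q}=\ln Z_A(\lambda)-(1+\eps)\ln Z_A(q\lambda). \]
Then $\BBE X_A=\lambda\,(r(p,q\lambda)-r(p,\lambda))$. Since $Z_A(q\lambda)\ge Z_A(\lambda)\ge\rho(x)$, we also have $X_A\le\sigma$. Put $\theta=\lambda\min\{1,\lambda\}$, so that $\cosh^2(\lambda/2)\le e^\theta$. By (W1) and (W3),
\[ \sum_{(u,v)}w(u,v)\left(g_A(u)-e^\lambda g_A(v)\right)_+\ge Z_A\left(1-e^{\theta-X_A}\right). \]
The pairs with $u\notin U$ contribute nothing. By \eqref{eq:cap}, the pairs with a given $v\notin U$ contribute at most $Z_A/\Delta$. Hence $S_A+m/\Delta\ge1-e^{\theta-X_A}$, and we deduce that
\begin{equation}\label{eq:lower}
X_A\le\theta+(1+\sigma)\left(\min\{1,S_A\}+\frac m\Delta\right).
\end{equation}
Indeed, this is clear if $X_A\le\theta$ or $S_A\ge1$. Otherwise it follows from $1-e^{-y}\ge y/(1+y)$ with $y=X_A-\theta\in(0,\sigma]$.

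\medskip\noindent\emph{Good sets.}
Call $A$ \emph{good} if $Z_A\ge\frac p4\Delta\rho(x)e^{-\lambda}$. Every superset of a good set is good. Let $Y$ be the sum of $\Delta w(x,v)/\rho(x)$ over the neighbors $v\in U$ of $x$ for which the color of $xv$ lies in $A$. The coloring is proper, so by \eqref{eq:cap} this is a sum of independent random variables with values in $[0,1]$. By (W1) and \eqref{eq:cap}, we have $\BBE Y\ge p(\Delta-m)\ge p\Delta/2$ and $Z_A\ge\rho(x)e^{-\lambda}Y$. Chebyshev's inequality now gives
\begin{equation}\label{eq:bad}
\BFP(A\textrm{ is not good})\le\BFP\left(Y<\tfrac12\BBE Y\right)\le\frac4{\BBE Y}\le\frac8{p\Delta}.
\end{equation}

\medskip\noindent\emph{The upper bound.}
For $a\in\Omega$, let $\nabla_a(A)=\ln Z_{A+a}-\ln Z_{A-a}\ge0$. By Lemma \ref{lem:russo}(a),
\[ I:=\sum_{a\in\Omega}\BBE\nabla_a(A)=-\lambda\,\frac{\partial r}{\partial p}(p,\lambda). \]
Let $E_c$ be the set of pairs $(u,v)$ with $u,v\in U$ whose edge has color $c$. Each vertex occurs in $E_c$ at most once in each coordinate. We have $\Delta e^{-\lambda}S_A=\sum_cT_c(A)$, where
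\[ T_c(A)=\frac1{Z_A}\sum_{(u,v)\in E_c}\Delta w(u,v)\left(e^{-\lambda}g_A(u)-g_A(v)\right)_+ . \]
For adjacent $u,v\in U$, put $Q_{uv}(A)=\Delta w(u,v)\,(g_{A+u}(v)-g_A(v))/Z_A\ge0$. We claim that
\begin{equation}\label{eq:color}
T_c(A)\le2\nabla_c(A)+2\sum_{(u,v)\in E_c}Q_{uv}(A+c).
\end{equation}
By \eqref{eq:cap} we always have $T_c(A)\le1$. This proves the claim when $Z_{A+c}>2Z_A$, for then $\nabla_c(A)>\ln2$.

Suppose instead that $Z_{A+c}\le2Z_A$. For $(u,v)\in E_c$, inequality \eqref{eq:extend} gives $e^{-\lambda}g_{A-c}(u)\le g_{A+c+u}(v)$. Hence $(e^{-\lambda}g_A(u)-g_A(v))_+$ is at most
\[ [g_A(u)-g_{A-c}(u)]+[g_{A+c}(v)-g_A(v)]+[g_{A+c+u}(v)-g_{A+c}(v)], \]
where each bracket is nonnegative. Multiply by $\Delta w(u,v)$ and sum over $E_c$. By \eqref{eq:cap}, the first two brackets contribute at most $Z_{A+c}-Z_{A-c}\le Z_{A+c}\nabla_c(A)$. The third contributes $Z_{A+c}\sum_{E_c}Q_{uv}(A+c)$. Dividing by $Z_A$ proves \eqref{eq:color}.

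Now fix $u\in U$ and a good set $A$, and let $z=\sum_vQ_{uv}(A)$. By \eqref{eq:cap}, $z\le Z_{A+u}/Z_A-1$, so $\ln(1+z)\le\nabla_u(A)$. On the other hand, $g_{A+u}(v)-g_A(v)\le e^{-\lambda}$ for every $v$, the difference being zero at $x$. Thus (W1) gives $z\le\Delta\rho(u)e^{-\lambda}/Z_A\le4/p$. It follows that
\begin{equation}\label{eq:vertex}
\sum_vQ_{uv}(A)=z\le(1+z)\ln(1+z)\le\frac5p\nabla_u(A).
\end{equation}

Since $A+c$ is good whenever $A$ is, Lemma \ref{lem:russo}(b) gives
\[ \BBE\left[\mathbf 1_{A\textrm{ good}}\,Q_{uv}(A+c)\right]\le\frac1p\,\BBE\left[\mathbf 1_{A\textrm{ good}}\,Q_{uv}(A)\right]. \]
Summing \eqref{eq:color} over the colors and using \eqref{eq:vertex}, we obtain
\begin{equation}\label{eq:upper}
\Delta e^{-\lambda}\,\BBE\left[\mathbf 1_{A\textrm{ good}}\,S_A\right]\le2\sum_c\BBE\nabla_c(A)+\frac{10}{p^2}\sum_{u\in U}\BBE\nabla_u(A)\le\frac{10I}{p^2}.
\end{equation}

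\medskip

Taking expectations in \eqref{eq:lower}, and substituting \eqref{eq:bad} and \eqref{eq:upper}, we find
\[ \BBE X_A\le\theta+\frac{1+\sigma}{\Delta}\left(m+\frac8p\right)+\frac{10(1+\sigma)e^{\lambda-\sigma}}{p^2D}\,I. \]
Here $(1+\sigma)/\Delta\le1/D$ and $m+8/p\le17/\eta$. Also,
\[ (1+\sigma)^2e^{\lambda-\sigma}\le(1+\sigma)^2e^{(1-\sigma)/2}\le16/e<6, \]
so the coefficient of $I$ is at most $1/\kappa$. Dividing by $\lambda$ proves the lemma.
\end{proof}

\subsection{The Iteration}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Recall that $L=K\eps^{-1}\ln(2+\sigma)$. Let $\lambda_j=q^j(1+\sigma)/2$, and let $J$ be the least index with $\lambda_J\le1/L$. Then $J\ge1$ and $\lambda_J>q/L$. Using $\ln(1+\eps)\ge\eps/2$ and $\lambda_0L\le K(1+\sigma)^2/\eps$, we get
\[ J\le1+\frac2\eps\left(2\sigma+\ln K+\ln\eps^{-1}\right)\le10(\ln K)(1+\sigma)\,\eps^{-1}\ln\eps^{-1}. \]
Our choice of $K$ satisfies $\eta^3K\ge9600\ln K$. The hypothesis on $D$ therefore gives
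\begin{equation}\label{eq:time}
\frac{\kappa\eta}2\ge\frac{\eta^3K}{480}(1+\sigma)\,\eps^{-1}\ln\eps^{-1}\ge\max\{2J,8\}.
\end{equation}

Let $\gamma_j=\min\{1,\lambda_j\}+17/(\eta D\lambda_j)$. At most $1+2\eps^{-1}\ln(2+\sigma)$ of the $\lambda_j$ exceed $1$, and the others sum to at most $1/(1-q)=1+\eps^{-1}$. Moreover, $\sum_{j<J}1/\lambda_j\le1/(\eps\lambda_J)\le2L/\eps$. Hence
\begin{equation}\label{eq:cost}
\Gamma:=\sum_{j<J}\gamma_j\le\frac{5\ln(2+\sigma)}{\eps}+\frac{34L}{\eta\eps D}\le\frac{5L}{K}+\frac{50L}{\eta K}.
\end{equation}

For $0\le j\le J$ and $p\in[\eta/2,\eta]$, put $h_j(p)=r(p,\lambda_j)-\sum_{i<j}\gamma_i$. Lemma \ref{lem:step} says that $h_j'+\kappa(h_{j+1}-h_j)\le0$ for $j<J$, and we also have $h_J'\le0$.

We combine these inequalities with Poisson weights. Let $N_p$ be a Poisson random variable with mean $\kappa(p-\eta/2)$, and let $a_j(p)=\BFP(\min\{N_p,J\}=j)$. With $a_{-1}=0$, we have $a_j'=\kappa(a_{j-1}-a_j)$ for $j<J$, and $a_J'=\kappa a_{J-1}$. Thus
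\[ \frac d{dp}\sum_{j=0}^Ja_jh_j=\sum_{j<J}a_j\left(h_j'+\kappa(h_{j+1}-h_j)\right)+a_Jh_J'\le0. \]
At $p=\eta/2$, the sum $\sum_ja_jh_j$ equals $r(\eta/2,\lambda_0)$, which is at most $2/\eps\le3L/K$. At $p=\eta$ it is at least $a_J(\eta)\,r(\eta,\lambda_J)-\Gamma$, because $r\ge0$. By \eqref{eq:time} and Chebyshev's inequality, $a_J(\eta)\ge\frac12$. Together with \eqref{eq:cost}, this yields
\[ r(\eta,\lambda_J)\le\frac{6L}K+2\Gamma\le\frac{110L}{\eta K}. \]

Finally, since $\lambda_JL\le1$, every $A$ satisfies
\begin{align*}
-\ln Z_A(\lambda_J)\ge1-Z_A(\lambda_J)&\ge\left(1-e^{-\lambda_JL}\right)\rho(\{v:\varphi_A(v)>L\})\\
&\ge\tfrac12\lambda_JL\,\rho(\{v:\varphi_A(v)>L\}).
\end{align*}
Taking expectations over $A=\Omega_\eta$, we conclude that
\[ \BBE\,\rho(\{v:\varphi_A(v)>L\})\le\frac{2r(\eta,\lambda_J)}L\le\frac{220}{\eta K}\le\eta. \qedhere \]
\end{proof}

\section{Proofs of the Remaining Results}

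For Theorem \ref{thm:short} we weight closed walks as Janzer and Sudakov \cite{JS} do, and count repeated vertices alongside repeated colors, as in \cite{Jan,KLLT}. The weights make the regularization step of \cite{KLLT} unnecessary.

\begin{proof}[Proof of Theorem \ref{thm:short}]
Suppose that a graph with at least $6k^2n^{1+1/k}$ edges has no rainbow $C_{2k}$. Pass to a bipartite subgraph of minimum degree $\delta\ge3k^2n^{1/k}$. Let $N$ be the symmetric matrix with entries $(\deg u\cdot\deg v)^{-1/2}$ on the edges $uv$ of this subgraph, and zeros elsewhere. Then $1$ is an eigenvalue of $N$, and $N^2(v,v)\le1/\delta$ for all $v$.

Put $t_j=\mathrm{tr}\,N^{2j}\ge1$. If each closed walk is weighted by the product of its entries in $N$, then $t_k$ is the total weight of the closed walks of length $2k$. Every such walk repeats a vertex or a color.

The walks with the same vertex at two given positions $2i$ steps apart, where $1\le i\le k-1$, have weight $\sum_vN^{2i}(v,v)N^{2k-2i}(v,v)$. By the spectral theorem, $N^{2j}(v,v)$ is log-convex in $j$. So this weight is at most $\sum_vN^2(v,v)N^{2k-2}(v,v)\le t_{k-1}/\delta$.

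Let $N_c$ be the part of $N$ supported on the edges of color $c$. The walks with the same color at two given positions have weight $\sum_c\mathrm{tr}(N_cN^aN_cN^b)$, for some $a,b\ge0$ with $a+b=2k-2$. Take an orthonormal eigenbasis $(e_i)$ of $N$, with eigenvalues $\mu_i$. The weighted AM--GM inequality and the symmetry of $N_c$ give
\[ \mathrm{tr}(N_cN^aN_cN^b)=\sum_{i,j}\langle e_i,N_ce_j\rangle^2\mu_j^a\mu_i^b\le\sum_{i,j}\langle e_i,N_ce_j\rangle^2\mu_i^{2k-2}=\mathrm{tr}(N_c^2N^{2k-2}). \]
As the coloring is proper, $\sum_cN_c^2$ is diagonal with entries $N^2(v,v)$. So this weight is also at most $t_{k-1}/\delta$.

There are $k(k-1)$ pairs of positions of the first kind, and $k(2k-1)$ of the second. Hence $t_k<3k^2t_{k-1}/\delta\le n^{-1/k}t_{k-1}$. But H\"older's inequality gives $t_{k-1}\le n^{1/k}t_k^{1-1/k}\le n^{1/k}t_k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
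If $n^{\eps/2}\ge1/\eps$, take $k=\lceil2/\eps\rceil$. Then $6k^2n^{1+1/k}\le54\eps^{-1}n^{1+\eps}$, and Theorem \ref{thm:short} applies. Otherwise $\eps\ln n<2\ln\eps^{-1}$, and we apply Theorem \ref{thm:main} with $k=\lceil C\eps^{-1}\ln(2+2\ln\eps^{-1})\rceil$. This $k$ is $O(\eps^{-1}\ln\ln(8/\eps))$, and hence also $O(\eps^{-1}\ln\eps^{-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sub}]
Let $\eps=1/\ln n$, $\eta=1/(10t^3)$ and $K=10^6\eta^{-4}$. If $C(t)$ is large enough, Lemma \ref{lem:expander} gives an $(\eps,D)$-expander with $D\ge K\eps^{-1}\ln\eps^{-1}$. Take as roots the $t$ vertices $x_1,\dots,x_t$ with the largest values of $\rho$. Since $\rho\le1/D$ everywhere, each root has $\rho(x_i)\ge(1-t/D)/n\ge1/(2n)$. Thus Proposition \ref{prop:key} applies to every root, with $L\le2K\ln n$.

Choose disjoint random sets $A_{ij}\subset\Omega$, one for each ordered pair $i\ne j$, and each distributed as $\Omega_\eta$. Let $W$ be the set of vertices that are not roots, lie in no $A_{ij}$, and for all $i\ne j$ are reached from $x_i$ by an $A_{ij}$-path of length at most $2K\ln n$. Then $\BBE\,\rho(V\setminus W)\le t/D+2t^2\eta\le\frac1{10}$. The probability that some root lies in some $A_{ij}$ is at most $t^3\eta=\frac1{10}$. By Markov's inequality, we can therefore fix the sets so that none contains a root and $\rho(W)\ge\frac12$.

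Now $|W|\ge D/2\ge t^2$, so we may choose distinct vertices $y_{ij}\in W$ for $i<j$. Join $x_i$ to $y_{ij}$ by a shortest $A_{ij}$-path, and $x_j$ to $y_{ij}$ by a shortest $A_{ji}$-path. These paths form a rainbow subdivision of $K_t$ in which each edge becomes a path of length at most $4K\ln n$.
\end{proof}

\section{Concluding Remarks}

Our results do not improve the bound $f(n)=O(n\ln n\ln\ln n)$. The iteration in Section 4 takes about $\eps^{-1}\ln\eps^{-1}$ steps. The costs in length of the later steps decrease geometrically, but every step needs the same increase in $p$. This is the source of the factor $\ln\eps^{-1}$ in Theorem \ref{thm:main}, and removing it would give $f(n)=\Theta(n\ln n)$.

\medskip

There is also a small gap concerning the shortest rainbow cycle. Suppose that $d=T\ln n\ln\ln n$, where $T$ lies between a large constant and $\ln^2n$. Theorem \ref{thm:main}, applied with $n^\eps=T/(4C)$, gives a rainbow cycle of length $O(\ln n\cdot\ln\ln T/\ln T)$. In the other direction, let $n=2^m$ and $\ell\le d$. If $(ed/\ell)^\ell\le n$, one can greedily choose $d$ vectors in $\mathbb F_2^m$ of which any $\ell$ are linearly independent. Their Cayley graph, colored by generators, has no rainbow cycle of length at most $\ell$. Thus length $\Omega(\ln n/\ln(T\ln\ln n))$ may be needed, and for $T\ge\ln\ln n$ the two bounds differ by a factor $O(\ln\ln T)$. This factor comes from the term $\ln(2+\eps\ln n)$, and we do not know whether it is necessary.

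\medskip

Both gaps would be closed by a full rainbow analogue of the theorem of Bondy and Simonovits. Is there an absolute constant $C$ such that $\exr(n,C_{2k})\le Ckn^{1+1/k}$ for all $n$ and $k$? Corollary \ref{cor:interval} proves this for $k\ge\ln n\ln\ln n$, and proves it up to a factor $O(\ln k)$ for $k\ge C'\ln n$. For fixed $k$, Theorem \ref{thm:short} is still a factor of $k$ away.

\begin{thebibliography}{99}

\bibitem{ABSZZ} N. Alon, M. Buci\'c, L. Sauermann, D. Zakharov and O. Zamir, Essentially tight bounds for rainbow cycles in proper edge-colourings, \emph{Proc. Lond. Math. Soc.} 130 (2025), e70044.

\bibitem{AG} O. Alrabiah and V. Guruswami, Near-tight bounds for 3-query locally correctable binary linear codes via rainbow cycles, \emph{Proc. FOCS} (2024).

\bibitem{Bec} W. Beckner, A generalized Poincar\'e inequality for Gaussian measures, \emph{Proc. Amer. Math. Soc.} 105 (1989), 397--400.

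\bibitem{BGL} S. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations, \emph{J. Math. Pures Appl.} 80 (2001), 669--696.

\bibitem{BS} J. A. Bondy and M. Simonovits, Cycles of even length in graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 97--105.

\bibitem{DLS} S. Das, C. Lee and B. Sudakov, Rainbow Tur\'an problem for even cycles, \emph{European J. Combin.} 34 (2013), 905--915.

\bibitem{FY} B. Frederickson and L. Yepremyan, Generic solutions to symmetric linear equations, arXiv:2610.02177.

\bibitem{Jan} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} 253 (2023), 813--840.

\bibitem{JS} O. Janzer and B. Sudakov, On the Tur\'an number of the hypercube, arXiv:2211.02015.

\bibitem{KMSV} P. Keevash, D. Mubayi, B. Sudakov and J. Verstra\"ete, Rainbow Tur\'an problems, \emph{Combin. Probab. Comput.} 16 (2007), 109--126.

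\bibitem{KLLT} J. Kim, J. Lee, H. Liu and T. Tran, Rainbow cycles in properly edge-colored graphs, \emph{Combinatorica} 44 (2024), 909--919; arXiv:2211.03291.

\bibitem{KW} P. Kuang and Y. Wang, Nearly tight bound for rainbow clique subdivisions in properly edge-colored graphs and applications, arXiv:2602.08390.

\bibitem{Lin} A. D. Lin, A short proof and generalization of the rainbow cycle theorem and improved bounds for binary even-query LCCs, arXiv:2611.05034.

\bibitem{Tom} I. Tomon, Robust (rainbow) subdivisions and simplicial cycles, arXiv:2201.12309.

\end{thebibliography}

\end{document}
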